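\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The closedness theorem via standard parts]{The closedness
theorem over Henselian valued fields via standard parts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Nowak's closedness theorem: over a
Henselian valued field $K$ of equicharacteristic zero with
valuation ring $R$, projections along $R^{m}$ take closed
definable sets to closed sets. The proof rests on one observation.
Every elementary extension of $K$ has an elementary substructure
in which each bounded element has a standard part. Thus the usual
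nonstandard proof for compact fibers applies. The argument is the
same for valuations of every rank and treats all $m$ at once. It
needs no cell decomposition, no study of definable functions and
no quantifier elimination for ordered abelian groups. It also
shows exactly which augmentations of the value group preserve the
theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a Henselian valued field of equicharacteristic zero.
We write $v$ for its valuation, and $\Gamma$, $R$, $\Bbbk$ for the
value group, the valuation ring and the residue field. Topological
notions refer to the topology given by $v$, and definable sets may
involve parameters.

Nowak~\cite[Theorem~3.1]{N1} proved, for $v$ of rank one, that the
projection
$$ D \times R^{m} \longrightarrow D, \qquad D \subset K^{n}, $$
sends closed sets definable in the Denef--Pas language to closed
sets. This closedness theorem is his substitute for local
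compactness. From it he derives descent for blow-ups, curve
selection, the \L{}ojasiewicz inequality and the regulous
Nullstellensatz. Our purpose is to give it a short proof, valid in
any rank (Theorem~\ref{clo}).

Recall the nonstandard proof that a projection with compact fiber
is closed. If $a$ adheres to the projection of a closed set $B$,
one takes a nonstandard point $(x,y)$ of $B$ with $x$ infinitely
close to $a$ and replaces $y$ by its standard part. In our setting
$y$ need not have a standard part in $K$. But it has one in a
larger field $L$, namely in any maximal field of bounded elements
containing $K$. The point is that $L$ is an \emph{elementary}
substructure of the nonstandard field (Proposition~\ref{st}), so
that a standard part in $L$ serves equally well. By the
Ax--Kochen--Ershov principle this only has to be checked on the
value groups, where it is easy.

The earlier proofs analyse the definable sets themselves. The one
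in~\cite{N1} combines the cell decomposition of Pas, existence of
limits of definable functions (by Puiseux's theorem), fiber
shrinking and quantifier elimination in archimedean groups. Nowak
later adapted this scheme to arbitrary rank~\cite{N2} and, with a
simpler form of fiber shrinking, to Hensel minimal
structures~\cite{N3}; there he uses the relative quantifier
elimination for ordered abelian groups of
Cluckers--Halupczok~\cite{CH}. Acosta L\'opez~\cite{A} found a
proof without limits and fiber shrinking. He shows that a
decreasing definable family of non-empty closed bounded subsets of
$K$, indexed by $\Gamma$, has a common point, and then inducts on
the dimension. His argument studies a tree of balls by means of
Hensel minimality and the orthogonality of $\Gamma$ and $\Bbbk$,
and it relies on~\cite{CH} and on a cell decomposition for
coloured linear orders. The papers~\cite{N3,A} cover richer
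languages on $K$, and~\cite{A} also mixed characteristic. We do
not consider those extensions.

Section~2 lists the classical facts we use, and Section~3 states
the theorem. Section~4 deals with the value group, Section~5
constructs standard parts, and Section~6 concludes the proof.
Section~7, which is not needed for the proof, determines what
happens when the language of the value group is augmented.

Several ideas below are borrowed. Passing to an ultrapower,
dividing by the infinitesimals and lifting back by Hensel's lemma
is the method of Becker--Denef--Lipshitz--van den
Dries~\cite{BDLD}. Moret-Bailly~\cite{MB} applied it, with the
convex hull of $\Gamma$, to show that a proper morphism has closed
image on $K$-points; his argument is the closest to ours. In those
papers the lifting has to respect polynomial equations. What we
add is that the lifted field is elementary, which gives access to
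all definable sets. The o-minimal counterpart of this fact is due
to van den Dries--Lewenberg~\cite{DL}. Lemma~\ref{bound} is a
variant of the statement that bounded decreasing definable
families in $\Gamma$ stabilize (\cite[Proposition~3.6]{A},
\cite[Lemma~4.1]{N3}); we prove it by the simplest case of the
Feferman--Vaught argument~\cite{FV} instead of by~\cite{CH}.
Finally, Corollary~\ref{hull} has well-known analogues for models
of arithmetic~\cite{G} and for linear orders~\cite{Ru}.

\section{Quantifier elimination and elementary substructures}

The Denef--Pas language $\mathcal{L}$ has sorts for $K$, $\Gamma$
and $\Bbbk$. They carry, respectively, the language of rings, the
language $(<,+,-,0)$ of ordered groups, and an arbitrary
augmentation of the language of rings. The sorts are linked by $v$
and by an angular component $\overline{ac}: K \to \Bbbk$, that is,
a multiplicative map with $\overline{ac}\, 0 = 0$ whose value at
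a unit of $R$ is the residue of that unit. We put $v(0)=\infty$,
but variables of the group sort range over $\Gamma$. For a tuple
$z$ we write $v(z) := \min_{i} v(z_{i})$.

If $K$ has no angular component, then, as in~\cite{N1}, only
formulas without $\overline{ac}$ are used. An
$\aleph_{1}$-saturated valued field has a cross section, and hence
an angular component (see~\cite[Chap.~II]{Ch}).

\begin{remark}\label{lang}
Symbols for definable relations on $\Gamma$, such as the
Presburger congruences, may be added freely, since they create no
new definable sets. This is the setting in which the closedness
theorem is proved in~\cite{N1}. Arbitrary augmentations of the
group sort are allowed in Theorem~\ref{pas} and
Corollary~\ref{ake}, but the closedness theorem can fail for them;
see Section~7.
\end{remark}

We use the theorem of Pas~\cite[Theorem~4.1]{P} in the form given
in~\cite[Theorem~2.1.1]{CL}.

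\begin{theorem}\label{pas}
Modulo the theory of Henselian valued fields of equicharacteristic
zero with an angular component, every $\mathcal{L}$-formula in
field variables $x$, residue variables $\xi$ and group variables
$k$ is equivalent to a finite disjunction of formulas
$$ \psi(\overline{ac}\, f_{1}(x),\ldots,\overline{ac}\,
   f_{r}(x),\xi) \ \wedge \
   \chi(v(f_{1}(x)),\ldots,v(f_{r}(x)),k), $$
where $f_{i} \in \mathbb{Z}[x]$, $\psi$ is a formula of the
residue sort and $\chi$ is a formula of the group sort. \qed
\end{theorem}

Only the following case of the Ax--Kochen--Ershov principle will
be needed. The symbol $\prec$ denotes an elementary substructure.

\begin{corollary}\label{ake}
Let $(K',\Gamma',\Bbbk')$ be a model of the above theory, and let
$L \subset K'$ be a Henselian subfield with residue field $\Bbbk'$
and value group $\Delta \prec \Gamma'$. Then
$(L,\Delta,\Bbbk') \prec (K',\Gamma',\Bbbk')$.
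\end{corollary}

\begin{proof}
The angular component of $K'$ restricts to one of $L$, so both
structures are models of the theory. At a tuple from the smaller
one, each formula displayed in Theorem~\ref{pas} has the same
truth value in both.
\end{proof}

We also use two textbook facts.

\begin{enumerate}
\item[(F1)] A valuation ring of a field which contains a Henselian
valuation ring of that field is itself Henselian
\cite[Corollary~4.1.4]{EP}.

\item[(F2)] Let $H$ be a subgroup of an abelian group $A$ which is
pure, i.e.\ $H \cap nA = nH$ for all $n \geq 1$. If the group $H$
is $\aleph_{1}$-saturated, then it is a direct summand of $A$
(see~\cite[Section~10.7]{H} or~\cite[Section~3.3]{ADH}).
\end{enumerate}

The second is the same fact that provides the cross sections
mentioned above.

\section{Closedness theorem}

Here $K$ is a Henselian valued field of equicharacteristic zero,
with no restriction on the rank. The case of rank one
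is~\cite[Theorem~3.1]{N1}.

\begin{theorem}[Closedness theorem]\label{clo}
Let $D \subset K^{n}$ be $\mathcal{L}$-definable, and let
$\pi: D \times R^{m} \to D$ be the projection. For every
$\mathcal{L}$-definable set $B$ closed in $D \times R^{m}$, the
set $\pi(B)$ is closed in $D$.
\end{theorem}

For given $D$ and $B$, hypothesis and conclusion are first order
statements about their parameters. We may therefore replace $K$ by
an elementary extension, and we assume from now on that $K$ has an
angular component.

\begin{corollary}
The projection $D \times \mathbb{P}^{m}(K) \to D$ takes closed
$\mathcal{L}$-definable sets to closed sets.
\end{corollary}

\begin{proof}
The $m+1$ sets $\{ [y_{0}:\ldots:y_{m}] : v(y_{i}) = v(y) \}$
cover $\mathbb{P}^{m}(K)$, and each is definably homeomorphic to
$R^{m}$.
\end{proof}

For the consequences concerning blow-ups, including the descent
property, see~\cite[Section~3]{N1}.

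\section{Convex hulls in ordered abelian groups}

We say that $\Gamma$ has \emph{bounded witnesses} if for every
formula $\varphi(k,q)$ of the group sort without parameters, where
$k$ is one variable and $q=(q_{1},\ldots,q_{s})$, and for every
$\alpha \in \Gamma$, $\alpha \geq 0$, there is a
$\beta \in \Gamma$ such that
\begin{equation}\label{bw}
 \forall\, q \in [-\alpha,\alpha]^{s} \ \ \bigl( \exists\, k \
 \varphi(k,q) \ \Longrightarrow \ \exists\, k \in [-\beta,\beta]
 \ \ \varphi(k,q) \bigr).
\end{equation}
In arithmetic this property is known as the collection scheme.

\begin{lemma}\label{bound}
Every ordered abelian group $\Gamma$ has bounded witnesses.
\end{lemma}

\begin{proof}
Assume $\Gamma \neq 0$, and fix $\varphi$ and $\alpha$. The
existence of $\beta$ is a first order property of $\alpha$, so we
may pass to elementary extensions. By compactness, we first
arrange that the convex subgroup $H$ generated by $\alpha$ is
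proper. Next we replace the pair $(\Gamma,H)$ by an
$\aleph_{1}$-saturated elementary extension. Now $H$ is a proper
convex subgroup which contains $\alpha$ and is
$\aleph_{1}$-saturated. Convex subgroups are pure, so
$\Gamma = G \oplus H$ for some subgroup $G$, by~(F2). By
convexity, the order is lexicographic: $g+h>0$ iff either $g>0$,
or $g=0$ and $h>0$.

Identify $\Gamma^{t}$ with $G^{t} \times H^{t}$, and consider the
finite unions of rectangles $P \times Q$ with $P \subset G^{t}$
and $Q \subset H^{t}$. For a linear form $\ell$ with integer
coefficients, the sets $\{ \ell = 0 \}$ and $\{ \ell > 0 \}$ are
of this kind. Such unions are preserved by Boolean operations and
by coordinate projections $\Gamma^{t+1} \to \Gamma^{t}$. Hence
$\varphi$ defines a finite union
$\bigcup_{i} P_{i} \times Q_{i}$ in $\Gamma^{1+s}$.

Whenever $P_{i}$ contains a point of the form $(g,0,\ldots,0)$,
choose one, say $(g_{i},0,\ldots,0)$. Suppose that
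$q \in [-\alpha,\alpha]^{s} \subset H^{s}$ and that
$\varphi(g+h,q)$ holds, with $g \in G$ and $h \in H$. Then
$(g,0,\ldots,0) \in P_{i}$ and $(h,q) \in Q_{i}$ for some $i$, so
$\varphi(g_{i}+h,q)$ holds too. Thus we can take
$\beta := \delta + \sum_{i} |g_{i}|$, where $\delta$ is any
positive element outside $H$.
\end{proof}

\begin{corollary}\label{hull}
If $\Gamma \prec \Gamma'$ and $\Delta$ is the convex hull of
$\Gamma$ in $\Gamma'$, then $\Delta \prec \Gamma'$.
\end{corollary}

\begin{proof}
We apply the Tarski--Vaught test. Let $q \in \Delta^{s}$, and let
$\varphi(k,q)$ have a solution in $\Gamma'$. Choose
$\alpha \in \Gamma$ with $q \in [-\alpha,\alpha]^{s}$, and then
$\beta \in \Gamma$ satisfying~\eqref{bw}. Since~\eqref{bw} remains
true in $\Gamma'$, there is a solution in
$[-\beta,\beta] \subset \Delta$.
\end{proof}

\section{Standard parts}

Let $(K',\Gamma',\Bbbk')$ be an elementary extension of
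$(K,\Gamma,\Bbbk)$, with valuation ring $R'$, and let $\Delta$ be
the convex hull of $\Gamma$ in $\Gamma'$. The \emph{bounded} and
the \emph{infinitesimal} elements of $K'$ form the sets
\begin{align*}
 O &:= \{ z \in K' : \ v(z) \geq \gamma \ \text{ for some }
       \gamma \in \Gamma \}, \\
 I &:= \{ z \in K' : \ v(z) > \gamma \ \text{ for all }
       \gamma \in \Gamma \}.
\end{align*}
The ring $O$ contains $K$ and $R'$, so it is a Henselian valuation
ring by~(F1). Its maximal ideal is $I \subset R'$. The units of
$O$ are the elements with value in $\Delta$, and the elements of
$I$ are those whose value exceeds all of $\Delta$.

\begin{proposition}[Existence of standard parts]\label{st}
There is a field $L$ with $K \subset L \subset O$, value group
$\Delta$ and residue field $\Bbbk'$ such that
$$ O = L + I \qquad \text{and} \qquad
   (L,\Delta,\Bbbk') \prec (K',\Gamma',\Bbbk'). $$
\end{proposition}

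\begin{proof}
By Zorn's lemma, take a maximal subfield $L$ of $O$ containing
$K$. If $z \in K'$ is algebraic over $L$, then $z$ is integral
over $O$, so $z \in O$ and $L[z]$ is a subfield of $O$; hence
$z \in L$. Thus $L$ is algebraically closed in the Henselian field
$K'$. In particular, $(L,v)$ is Henselian.

Let $z \in O$. There is a non-zero $f \in L[T]$ with $f(z) \in I$,
since otherwise $L(z)$ would be a subfield of $O$ larger than $L$.
As $I$ is prime, we can take $f$ monic and irreducible. In
characteristic zero, $f$ and its derivative $f'$ generate the unit
ideal of $L[T]$, so $f'(z) \notin I$. Hensel's lemma in $O$ gives
a root $b$ of $f$ with $z-b \in I$. Being algebraic over $L$, the
element $b$ lies in $L$. This proves that $O = L + I$.

The non-zero elements of $L$ are units of $O$, so their values lie
in $\Delta$. Conversely, let $v(z) \in \Delta$ and take $b \in L$
with $z-b \in I$. Then $v(z-b) > v(z)$. Hence $v(b)=v(z)$, and if
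this value is $0$, then $b$ and $z$ have the same residue in
$\Bbbk'$. So $L$ has value group $\Delta$ and residue field
$\Bbbk'$. Corollaries~\ref{hull} and~\ref{ake} finish the proof.
\end{proof}

\section{Proof of Theorem~\ref{clo}}

Let $a \in D$ lie in the closure of $\pi(B)$. Any finitely many of
the conditions
$$ (x,y) \in B, \qquad v(x-a) > \gamma \quad (\gamma \in \Gamma) $$
can be satisfied in $K$. Hence some point $(x',y')$ in an
elementary extension $K'$ satisfies them all. In the notation of
Section~5, we have $x'-a \in I^{n}$ and
$y' \in (R')^{m} \subset O^{m}$. Take $L$ as in
Proposition~\ref{st}, and $b \in L^{m}$ with $y'-b \in I^{m}$.
Then $v(b) \geq 0$.

Consider the following formula, with parameters from
$(K,\Gamma,\Bbbk)$:
$$ \theta(w,\gamma): \qquad \exists\, (x,y) \in B \ \
   \bigl( v(x-a) > \gamma \ \wedge \ v(y-w) > \gamma \bigr). $$
For every $\gamma \in \Delta$, the point $(x',y')$ shows that
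$\theta(b,\gamma)$ holds in $K'$. Since $L \prec K'$, it holds in
$L$. But $\Delta$ is the whole value group of $L$, and so $L$
satisfies the sentence
$$ \exists\, w \ \bigl( v(w) \geq 0 \ \wedge \
   \forall\, \gamma \ \theta(w,\gamma) \bigr). $$
As $L \prec K'$ and $K \prec K'$, this sentence is true in $K$. It
says that $(a,w)$ lies in the closure of $B$ for some
$w \in R^{m}$. Since $B$ is closed in $D \times R^{m}$, we get
$(a,w) \in B$ and $a \in \pi(B)$. \qed

\section{Augmented value groups}

It is known that extra structure on the auxiliary sorts can
destroy the closedness theorem (see~\cite[Section~4]{N3}). For
Denef--Pas languages, the above proof yields an exact criterion.

\begin{proposition}\label{crit}
Let the group sort of $\mathcal{L}$ carry an arbitrary
augmentation of the language of ordered groups. Then the assertion
of Theorem~\ref{clo} holds over $K$, for all $n$, $m$, $D$ and
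$B$, iff $\Gamma$ has bounded witnesses in the augmented language.
\end{proposition}

\begin{proof}
The restriction on the language was used only in the proof of
Lemma~\ref{bound}, and having bounded witnesses is preserved by
elementary extensions. So the condition is sufficient.

Suppose it fails for $\varphi$ and $\alpha$; then $\Gamma \neq 0$.
For $\beta \in \Gamma$, let $S_{\beta}$ be the set of those
$q \in [-\alpha,\alpha]^{s}$ for which $\varphi(k,q)$ has a
solution, but none with $|k| \leq \beta$. These sets are
non-empty, they decrease as $\beta$ grows, and their intersection
is empty. Put
$q(y) := (v(y_{1})-\alpha,\ldots,v(y_{s})-\alpha)$ and
$$ B := \{ (x,y) \in K \times R^{s} : \
   x y_{1} \cdots y_{s} \neq 0, \ \ q(y) \in S_{v(x)} \}. $$
Let $(x,y)$ lie in the closure of $B$. Then
$0 \leq v(y_{i}) \leq 2\alpha$ for all $i$, so the map $q$ is
constant near $y$. Since $q(y) \notin S_{\beta}$ for all large
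$\beta$, we must have $x \neq 0$. Then $v$ is constant near $x$,
whence $(x,y) \in B$. Thus $B$ is closed, while its projection
$K \setminus \{ 0 \}$ is not.
\end{proof}

\begin{remark}
For $\Gamma = \mathbb{Z}$ the boxes $[-\alpha,\alpha]^{s}$ are
finite, so the closedness theorem holds for every augmentation.
For $\Gamma = \mathbb{Q}$ augmented by multiplication, the formula
$kq=1$ with $\alpha = 1$ violates~\eqref{bw} for every $\beta$.
Hence the convention of Remark~\ref{lang} cannot be dropped, even
in rank one.
\end{remark}

\end{document}
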